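\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\e{\varepsilon}\def\k{\kappa}\def\l{\lambda}
\def\hE{\mathbb{E}}\def\hP{\mathbb{P}}\def\hQ{\mathbb{Q}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}

\title{\bf Glosten--Milgrom Equilibria with a Strategic Insider\\ and Their Kyle Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glosten--Milgrom market with a strategic insider introduced by Back and Baruch, in which noise orders arrive at Poisson times and each order is executed separately at a bid or an ask. Equilibria of this market have so far been computed numerically, or constructed after the insider is given the power to cancel noise orders. We first prove that equilibria exist for all values of the parameters. In them the insider trades with finite, history-dependent intensities, and Bayes' rule applies after every history. We then find all limits of equilibrium payoffs as the order size vanishes: they fill the triangle of nonnegative payoffs whose mean is at most the Kyle profit. Thus some equilibria converge to the Kyle equilibrium and others do not. Finally, we show that prices and market depth converge to those of the Kyle model whenever the profit is asymptotically maximal, and that this is the case whenever the quoted spreads vanish.
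\end{abstract}

\noindent{\bf Keywords.} Insider trading, Glosten--Milgrom equilibrium, Kyle--Back equilibrium, point processes, self-generating sets.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 91G15, 91A27; 60G55, 93E11.

\section{Introduction}

Two models have shaped the theory of trading under asymmetric information. In that of Kyle \cite{K85} and Back \cite{B92}, an insider optimizes her trades, and the market makers see only the imbalance of all orders. In that of Glosten and Milgrom \cite{GM}, the market makers see every order and quote a bid and an ask, but informed orders arrive at an exogenous rate. Back and Baruch \cite{BB} joined the two by letting an insider choose her trading times in a Glosten--Milgrom market with Poisson noise orders. Two questions are basic to their model: does it have an equilibrium, and do its equilibria approach the Kyle equilibrium when the orders become small and frequent?

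Both questions have received partial answers. The paper \cite{BB} gives sufficient conditions for an equilibrium that is Markov in the market's belief, solves them numerically, and proves convergence under assumptions on the convergence of the value functions; see the account in \cite{CX}. \c{C}etin and Xing \cite{CX} proved existence and convergence in a different market, where only the net demand is observed and the insider may cancel a noise order at the instant it arrives. Li and Xing \cite{LX} obtained approximate equilibria of that market for assets with more than two values. For a version in discrete time we refer to Takayama \cite{T}. Cancellation is essential in \cite{CX,LX}, since it allows the observed flow to keep the law of the noise flow. Without it every informed order raises the observed order rate, and the belief moves between orders as well as at them. To our knowledge no existence theorem has been available in this case, which is the original one.

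In this paper we answer both questions, for quotes and intensities that may depend on the history of orders. Equilibria exist for all parameters (Theorem \ref{exist}), and they use neither public randomization nor beliefs off the equilibrium path. They are, however, far from unique. As the order size vanishes, every division between the insider's two types of any expected profit from zero up to the Kyle profit is a limit of equilibrium payoffs, and there are no other limits (Theorem \ref{folk}). Convergence to the Kyle equilibrium therefore holds along some sequences and fails along others. We show that it holds for the most profitable equilibria, and for all equilibria with vanishing spreads, with no Markov or regularity assumption (Theorem \ref{conv}).

Our approach is to run the belief and the two continuation values of the insider forward in time as one controlled system. Its incentive constraints are those of \cite{BB}. The use of continuation values as state variables goes back to Abreu, Pearce and Stacchetti \cite{APS} and, in continuous time, to Sannikov \cite{S}; the passage from local to global self-generation by compactness is due to Fudenberg, Levine and Maskin \cite{FLM}. A system of beliefs and values, and the set of all equilibrium values, were studied for Brownian noise by Qiao and Zhang \cite{QZ}. As Ma, Sun and Zhou \cite{MSZ} do for conditional mean-field equations, we first build the filter as a functional of the observations and only then identify it by a change of measure. The main new point is that, during a short interval of intense trading by both types, the belief can be split in the manner of Aumann and Maschler \cite{AM} while the continuation values are shifted by one order. This produces self-generating sets with nonempty interior, and so replaces the exact equations of \cite{BB} by inequalities.

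The paper is arranged as follows. Section 2 describes the model and states the results. Section 3 introduces the forward system and proves a verification result. Section 4 is devoted to existence, and Section 5 to equilibria with prescribed payoffs. In Section 6 we pass to the Kyle limit and work out two examples.

\section{Problem Formulation}

An asset has a value $v\in\{0,1\}$, with $\hP(v=1)=p_0\in(0,1)$, which is announced at an independent exponential time of rate $r$. All orders have size $\delta$. The participants are the following.
\begin{itemize}
\item[(i)] {\it The noise traders}, whose buy and sell orders are counted by independent Poisson processes $Z^+,Z^-$ of rate $\beta$, independent of $v$.
\item[(ii)] {\it The insider}, who knows $v$ (her {\it type}) and sees all past orders. Her buy and sell orders are counted by $X^+,X^-$.
\item[(iii)] {\it The market makers}, who see $Y^\pm=X^\pm+Z^\pm$ but not the origin of an order, and who quote an ask $a_t$ and a bid $b_t$.
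\end{itemize}
We measure time in units of $1/\beta$ and money in units of $\delta$. The noise orders then have rate one, and the announcement amounts to discounting at the rate
\[
\k=r/\beta=\e^2 .
\]
We identify a side $e\in\{+,-\}$ with $\pm1$, and write $c^+=a$, $c^-=b$.

A {\it history} is a path of two counting processes without common jumps. We write $(\cF_t)$ for the filtration of $Y=(Y^+,Y^-)$, and $\hP^0$ for the reference law under which $Y^\pm$ are independent unit Poisson processes. A {\it pricing rule} is a pair $(a,b)$ of $[0,1]$-valued predictable functionals of the history. An {\it admissible strategy} is a pair of counting processes $X^\pm$, adapted to some filtration in which $Z^\pm$ are independent unit Poisson processes, such that no two of the four processes jump together and $\hE\int_0^\infty e^{-\k t}d(X^++X^-)_t<\infty$. Its payoff to type $v$ is
\begin{equation}\label{payoff}
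\hE\int_0^\infty e^{-\k t}\big[(v-a_t)\,dX^+_t-(v-b_t)\,dX^-_t\big].
\end{equation}

\begin{defn}
An {\it equilibrium} consists of a pricing rule and, for each type $v$, an admissible strategy whose intensities $\theta_v^\pm$ are predictable functionals of the history, such that:

(i) the strategy of type $v$ maximizes \eqref{payoff} over all admissible strategies;

(ii) with $n_v^e=1+\theta_v^e$ and $p_t=\hP(v=1\,|\,\cF_t)$, the quotes satisfy, $dt\times d\hP$-a.e.,
\begin{equation}\label{bayes}
c^e_t=p_{t-}n^e_{1,t}/\l^e_t,\qquad\text{where }\ \l^e_t=p_{t-}n^e_{1,t}+(1-p_{t-})n^e_{0,t}.
\end{equation}
It has {\it full support} if, for each type and each $t$, the law of $Y$ on $[0,t]$ is equivalent to $\hP^0$. Its {\it payoff} is the pair $z=(V,J)$ of payoffs of the types $1$ and $0$, and its {\it profit} is $\langle p_0,z\rangle$, where $\langle p,z\rangle=pV+(1-p)J$.
\end{defn}

\begin{thm}\label{exist}
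For every $\k>0$ and $p_0\in(0,1)$ there is an equilibrium with full support. In fact every pair of sufficiently small positive numbers is the payoff of such an equilibrium.
\end{thm}

To reach the Kyle model we let $\delta\to0$ with $r$, $p_0$ and $\sigma^2=2\beta\delta^2$ fixed. Then $\e=\delta\sqrt{2r}/\sigma\to0$, and a payoff $z$ is worth $(\sigma/\sqrt{2r})\,\e z$ in the original units. Let $\cN$ and $\varphi$ be the standard normal distribution function and density, and put $I=\varphi\circ\cN^{-1}$ and $x_0=\cN^{-1}(p_0)$. Note that $II''=-1$. In the clock $s=\k t$, the equilibrium price of the Kyle model with this asset and horizon (see \cite{BB,C18}) is
\begin{equation}\label{kyle}
P_s=\cN(x_s),\qquad dx_s=x_s\,ds+\sqrt2\,dw_s,\qquad v=P_\infty,
\end{equation}
where $w$ is a Brownian motion. The price impact per share is $\sqrt{2r}\,I(P_s)/\sigma$. In units of $\sigma/\sqrt{2r}$ the payoff is $z^K=\big(I(p_0)-(1-p_0)x_0,\ I(p_0)+p_0x_0\big)$, and the profit is $I(p_0)$.

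\begin{thm}\label{folk}
Let $\cV_\e$ be the set of all equilibrium payoffs. For every $\vartheta>0$ and all sufficiently small $\e$:

{\rm(i)} every $z\in\cV_\e$ is nonnegative and satisfies $\e\langle p_0,z\rangle\le I(p_0)+\vartheta$;

{\rm(ii)} every $z\in(0,\infty)^2$ with $\e\langle p_0,z\rangle\le I(p_0)-\vartheta$ is the payoff of an equilibrium with full support.

\noindent Hence $\e\cV_\e$ converges in the Hausdorff metric to $\{z\in[0,\infty)^2:\langle p_0,z\rangle\le I(p_0)\}$.
\end{thm}

\begin{thm}\label{conv}
Consider any sequence of equilibria with $\e\to0$ and profits $\Pi_\e$.

{\rm(i)} If $\e\Pi_\e\to I(p_0)$, then $(v,p_{\cdot/\k})$ converges in law to $(P_\infty,P)$, and for each $S>0$ and each side $e$,
\begin{equation}\label{depth}
\hE\int_0^{S/\k}\Big(\frac{e\,(c_t^e-p_t)}{\e}-I(p_t)\Big)^2\k\,dt\to0 .
\end{equation}

{\rm(ii)} If $\hE^{\hP^0}\int_0^{S/\k}|a_t-b_t|\,\k\,dt\to0$ for each $S>0$, then $\e\Pi_\e\to I(p_0)$.
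\end{thm}

\begin{rem}
Our equilibria depend on the history through more than the current belief. We do not decide whether the conditions of \cite{BB} for an equilibrium that is Markov in the belief alone have an exact solution, and Theorem \ref{folk} does not contradict the conditional convergence theorem proved there for that class. Theorem \ref{conv} concerns profits, prices and depth; it makes no claim about the net order flow.
\end{rem}

We shall use the following standard facts (see \cite{Br,J}). Predictable intensities determine the law of $Y$ up to explosion. If $N$ has intensity $\l$ and $H$ is predictable, then $\int H(dN-\l\,dt)$ is a local martingale when $\int_0^t|H|\l\,ds<\infty$ a.s.\ for all $t$, and a martingale when these integrals have finite mean. Counting processes with constant intensities and no common jumps are independent Poisson processes. A change of measure whose density satisfies $dL=L_-\sum_e(\mu^e-1)(dY^e-\l^edt)$ multiplies $\l^e$ by $\mu^e$. Finally, keeping each order independently with a predictable probability multiplies its intensity by that probability.

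\section{The Forward System of Beliefs and Values}

A {\it state} is a triple $s=(p,z)=(p,V,J)$ with $p\in(0,1)$ and $z=(V,J)\in(0,\infty)^2$. We also write $z_1=V$, $z_0=J$, and
\[
W(s)=\langle p,z\rangle,\qquad u(c)=(1-c,\,-c),\qquad o(p)=p/(1-p).
\]
Thus $u(c)$ lists the gains of the two types from a purchase at the price $c$, and $\langle c,u(c)\rangle=0$. A state is {\it attainable} if $z$ is the payoff of an equilibrium with full support for the prior $p$. The model is invariant under the {\it mirror map} $(p,V,J)\mapsto(1-p,J,V)$, which exchanges buying and selling. Mirror images of sets are marked by a star.

\subsection{The General Result}

An {\it action} consists of rates $n_v^e\ge1$ and deductions $d_v^e\ge0$ with $(n_v^e-1)d_v^e=0$. At a state $s$ it determines $\l^e$ and $c^e$ by \eqref{bayes}, the two {\it successors}
\begin{equation}\label{succ}
s^e=(c^e,z^e),\qquad z^e=z-e\,u(c^e)-d^e,\qquad d^e=(d_1^e,d_0^e),
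\end{equation}
which are required to be states, and the {\it drift}
\begin{equation}\label{drift}
\dot p=-\sum_e\l^e(c^e-p),\qquad \dot z=\k z+\sum_e(z-z^e).
\end{equation}
The two sides of an action can be chosen separately. Since $n_1^e=\l^ec^e/p$ and $n_0^e=\l^e(1-c^e)/(1-p)$, the following choices are allowed.
\begin{itemize}
\item A {\it free} side: $d^e=0$, any price $c$, and any $\l^e\ge1/\min(c,1-c)$.
\item A {\it direct buy}: $a\ge p$, $\l^+=(1-p)/(1-a)$, $V^+=V-1+a$, and any $J^+\le J+a$.
\item A {\it direct sell}: $b\le p$, $\l^-=p/b$, $J^-=J-b$, and any $V^-\le V+1-b$.
\item An {\it idle} side: $c^e=p$, $\l^e=1$, and any $d^e\ge0$.
\end{itemize}
When both sides are direct, the first equation of \eqref{drift} reads
\begin{equation}\label{odds}
\frac{d}{dt}\log o(p)=\frac{o(p)}{o(b)}-\frac{o(a)}{o(p)} .
\end{equation}

A {\it plan} from $s$ is a locally bounded Borel path of actions, of duration $T\in(0,\infty]$, together with a path of states that starts at $s$ and solves \eqref{drift}. Its {\it outcomes} are all its successors and, if $T<\infty$, its final state. To {\it run} a plan is to let orders arrive at the rates $\l^e$. The plan ends at the first order, with the corresponding successor as outcome, or else it expires at $T$.

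\begin{prop}\label{verify}
Suppose that a plan is assigned in a Borel way to each state of a Borel set $\cS$, and that there are positive constants $\tau_0,\bar W,\Lambda$ and an integer $N$ with the following properties.

{\rm(A1)} All outcomes lie in $\cS$, all durations are at least $\tau_0$, and $W\le\bar W$ along all plans.

{\rm(A2)} Each plan has an initial {\rm fast phase} after which $\l^++\l^-\le\Lambda$. Call the plan {\rm slow} if this phase is empty. When plans are run in succession from any state of $\cS$, one of the first $N$ is slow with probability at least $2^{-N}$.

\noindent Then every state of $\cS$ is attainable.
\end{prop}

\begin{proof}
Fix $(p_0,z(0))\in\cS$. Start a new plan at each order and at each expiry. By (A1) this defines, along every history and for all times, a state $(p_t,z(t))$ and a predictable action. We take $c^\pm$ as the pricing rule and $\theta_v^e=n_v^e-1$ as the intensities.

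{\it The market law.} Let $\hQ$ be the law under which $Y^e$ has intensity $\l^e$. Call a {\it string} a maximal succession of plans each of which is ended by an order in its fast phase. A string contains no slow plan, so by (A2) its expected length, given the past, is at most $N2^N$. Each string begins at time zero, at an expiry, or at an order outside a fast phase. Expiries are at least $\tau_0$ apart, and orders of the last kind have intensity at most $\Lambda$. Hence
\begin{equation}\label{count}
\hE^\hQ\int_0^\infty e^{-\k t}d(Y^++Y^-)_t<\infty,
\end{equation}
and in particular there is no explosion.

{\it The filter.} By \eqref{drift}, $dp=\sum_e(c^e-p_-)(dY^e-\l^edt)$, so $p$ is a bounded $\hQ$-martingale. Put
\[
d\hP_1=\frac{p_\infty}{p_0}\,d\hQ,\qquad d\hP_0=\frac{1-p_\infty}{1-p_0}\,d\hQ .
\]
Under $\hP_v$ the process $Y^e$ has intensity $n^e_v$. Label each order as noise with probability $1/n_v^e$. The noise orders then form independent unit Poisson processes, and the other orders form a strategy with intensities $\theta^\pm_v$, which is admissible by \eqref{count}. Since $\hQ=p_0\hP_1+(1-p_0)\hP_0$, the posterior is $p_t$, and \eqref{bayes} holds. The rates $n_v^e$ are at least one and are locally bounded along every history, which gives full support.

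{\it Optimality.} Take any admissible strategy of type $v$, and let $R_t$ be its discounted gain up to time $t$. By \eqref{succ} and \eqref{drift},
\begin{equation}\label{ito}
e^{-\k t}z_v(t)+R_t+\sum_e\int_0^te^{-\k s}d_v^e\,dX^e=z_v(0)+\sum_e\int_0^te^{-\k s}(z_v^e-z_v(s-))(dZ^e-ds).
\end{equation}
The right side is a local martingale. The left side is at least $-\int_0^\infty e^{-\k s}d(X^++X^-)$, which is integrable. Both sides are therefore supermartingales, and $\hE R_\infty\le z_v(0)$.

For the proposed strategy the sum on the left of \eqref{ito} vanishes, because $\theta_v^ed_v^e=0$. Let $\tau_k$ be the minimum of $k$ and the time at which $\sum_e\int_0^t|z^e-z|\,ds$ reaches $k$. Then $z_v(0)=\hE_v[e^{-\k\tau_k}z_v(\tau_k)+R_{\tau_k}]$. The first terms are nonnegative, and their average over the two types is $\hE^\hQ[e^{-\k\tau_k}\langle p_{\tau_k},z(\tau_k)\rangle]\le\bar W\,\hE^\hQ e^{-\k\tau_k}\to0$. Hence $\hE_vR_\infty=z_v(0)$.
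\end{proof}

\subsection{Trading Windows}

The next lemma lets us reset the belief almost instantly on the event that no order arrives. The plan that it constructs will be called a {\it window}.

\begin{lem}\label{window}
Let $s=(p,z)$ and $b<p<a$. Consider a free sell at $b$, and a buy at $a$ that is either free or direct. Let $Q$ be a compact subset of $(b,a)$ in the first case and of $(p,a)$ in the second. For all small $\tau$ there is a point $z(\tau)=z+O(\tau)$ such that, for each $p^*\in Q$, some plan of duration $\tau$ leads from $s$ to $(p^*,z(\tau))$, with all successors within $O(\tau)$ of the initial ones.

If the buy is free, the probability that an order arrives can be made as close to one as we please. If it is direct, the probability of a sell order is at least $1-p/p^*$.
\end{lem}

\begin{proof}
Keep the prices and deductions fixed. Then the equation for $z$ in \eqref{drift} involves neither the belief nor the rates, and it defines $z(\tau)$. Let $p(t)$ move linearly from $p$ to $p^*$, and put
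\[
\l^-=\frac{\dot p+\l^+(a-p(t))}{p(t)-b},
\]
so that \eqref{drift} holds. For a free buy take $\l^+=k/\tau$, with $k$ so large that $k(a-p(t))\ge2$. Then $\l^-\ge1/\tau$, and no order arrives with probability at most $e^{-k}$. For a direct buy $\l^+$ is prescribed, and $\l^-\ge(p^*-p)/\tau$. In both cases the rates on the free sides are large enough when $\tau$ is small. For the last claim, note that the belief is a martingale and that it ends at $a$ or $p^*$, hence at $p^*$ or higher, unless a sell order arrives.
\end{proof}

In all uses of this lemma the successors lie in open sets. The prices, deductions and duration chosen at one state then work at all nearby states of the same kind, and a countable cover gives a Borel assignment.

\section{Proof of Theorem \ref{exist}}

Throughout this section $\k>0$ is arbitrary. We construct a set $\cS_0$ of states, in each of which $V$ or $J$ is very small, to which Proposition \ref{verify} applies.

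\subsection{Choice of Constants}

Put $m_0=\k+4$ and $c_0=m_0/(1+m_0)$. For positive constants $A,B,\rho$ define
\[
M(V)=A^2(2+V)^2,\quad f(V)=B4^{-V}+\frac1{2+V},\quad R(V)=2m_0e^{f(V)},\quad \gamma(V)=\rho e^{-AV^2}.
\]
On $D=\{z\in(0,\infty)^2:J<\gamma(V)\}$ define two ask prices by
\[
o(\bar\alpha(z))=R(V-\tfrac34)M(V)J,\qquad \alpha(z)=\max\{\bar\alpha(z),\,1-V+VJ\}.
\]
First fix $A$ so large that $A^2\ge11m_0$ and
\begin{align}
&M(V)\ge2+\k+(2AV+1)(\k V+1),&&V\ge0,\label{c1}\\
&M(V)e^{-AV^2}\le e^{-A(V-7/8)^2},&&V\ge7/8.\label{c2}
\end{align}
Then, whatever the value of $B$,
\begin{equation}\label{c3}
R(V)\big[M(V)+2R(V)+|f'(V)|(\k V+1)\big]\le R(V-\tfrac34)M(V),\qquad V\ge0.
\end{equation}
Indeed, with $f_1=B4^{-V}$ we have $2R\le7m_0e^{f_1}$, $|f'|\le2f_1+(2+V)^{-2}$ and $\k V+1\le m_0(2+V)^2\le M/4$. The bracket divided by $M$ is thus at most $1+f_1/2+8m_0e^{f_1}/M\le\exp(f_1+8m_0/M)$. On the other hand $f(V-\frac34)-f(V)\ge f_1+\frac34(2+V)^{-2}\ge f_1+8m_0/M$.

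Next put $K=9A^2e^{4A}$, and fix $B$ so large that
\begin{equation}\label{c4}
R(3)\ge2K,\qquad R(V)\ge4R(V+\tfrac18)\quad\text{for }0\le V\le1.
\end{equation}
Finally fix $\rho$ so small that $\bar\alpha<1/8$ on $D$, $9A^2\rho<1/(2m_0)$ and $\gamma(9A^2\rho)>\rho/2$.

Let $L>1$ be arbitrary, and write $j=J/p$. We consider the open sets
\begin{align*}
\cA&=\{z\in D,\ \ m_0<o(p)/J<R(V+\tfrac18)\},\\
\cB&=\{\tfrac12<j<L,\ \ J<\gamma(V+3j)\},\\
\cC&=\{\max(V,J)<9A^2\rho,\ \ \min(V,J)<\rho/2,\ \ 2J<p<1-2V\},
\end{align*}
and put $\cS_0=\cA\cup\cA^*\cup\cB\cup\cB^*\cup\cC$. Note that $\cC^*=\cC$.

\begin{lem}\label{options}
Let $z\in D$.

{\rm(i)} If $V-1+a>0$ and $m_0<o(a)/(M(V)J)\le R(V-\frac34)$, then $M(V)J<a$ and $(a,V-1+a,M(V)J)\in\cA$.

{\rm(ii)} If $a=\alpha(z)$, then $M(V)J<a$ and $(a,V-1+a,M(V)J)\in\cA\cup\cC$.

{\rm(iii)} If $b=c_0J$, $V^->0$ and $J-b<\gamma(V^-)$, then $(b,V^-,J-b)\in\cA$.
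\end{lem}

\begin{proof}
(i) Here $a\le\bar\alpha<1/8$, so $a>\frac78m_0MJ>2MJ$ and $V^+=V-1+a\in(0,V-\frac78)$. By \eqref{c2}, $MJ<\gamma(V-\frac78)<\gamma(V^+)$. Also $R(V-\frac34)<R(V^++\frac18)$, since $R$ is decreasing.

(ii) If $\alpha=\bar\alpha$, then $V-1+a\ge VJ>0$ and (i) applies. Otherwise $a=1-V+VJ>\bar\alpha>2MJ$, which forces $V<1$. The state in question is then $(a,VJ,MJ)$. It lies in $\cC$, because $VJ<\rho Ve^{-AV^2}<\rho/2$, $MJ<9A^2\rho$ and $1-a=V(1-J)>2VJ$.

(iii) We have $o(b)/(J-b)=m_0/(1-b)\in(m_0,2m_0)$.
\end{proof}

\subsection{Plans of Infinite Duration}

\begin{lem}\label{rest}
{\rm(i)} From each state with $z\in D$, $V\ge1$ and $m_0<o(p)/J\le R(V)$ there is an infinite plan with outcomes in $\cA$ and with $\l^++\l^-\le2+2R(1)$.

{\rm(ii)} There is a Borel function $\pi$ on $D$ with
\begin{equation}\label{home}
R(V)J\le o(\pi(z))\le\tfrac12\,o(\alpha(z)),
\end{equation}
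such that from $(\pi(z),z)$ there is an infinite plan with outcomes in $\cA\cup\cC$, which after a finite time is a plan as in {\rm(i)}.

\noindent Along all these plans $z\in D$ and $p\le\alpha(z)$.
\end{lem}

\begin{proof}
Both sides will be direct, with $b=c_0J$, $J^+=M(V)J$ and $0<V^-\le V$. Thus
\begin{equation}\label{Jdot}
\dot J=(1+\k+c_0-M(V))J,
\end{equation}
and we shall have $0<\dot V\le\k V+1$. By \eqref{c1}, both $Je^{AV^2}$ and $M(V)J$ are then nonincreasing. In particular $z$ stays in $D$, and the sell successor lies in $\cA$ by Lemma \ref{options}(iii). Since $c_0\le1-b$, we also have
\begin{equation}\label{ratio}
m\le o(p)/o(b)\le2m,\qquad\text{where } m=o(p)/J .
\end{equation}

(i) Take $V^-=V-a$, so that $\dot V=\k V+1$. Prescribe the belief by $m(t)=\min\{m(0),R(V(t))\}$. By \eqref{Jdot}, equation \eqref{odds} holds if we define the ask by
\[
\frac{o(a)}{o(p)}=M+\frac{o(p)}{o(b)}-(1+\k+c_0)-\frac{\dot m}{m}.
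\]
By \eqref{ratio}, the right side lies between $M$ and $M+2R+|f'|(\k V+1)$. Hence $a\ge p\ge b$, and \eqref{c3} gives $m_0<o(a)/(MJ)\le R(V-\frac34)$. Lemma \ref{options}(i) shows that the buy is allowed and that its successor lies in $\cA$. Finally $\l^+\le8/7$ and $\l^-=p/b\le2m\le2R(1)$.

(ii) For $V\ge1$ define $o(\pi)=R(V)J$ and use (i). For $V<1$ take $a=\alpha(z)$ and $V^-=V$. Then $\dot V=\k V+1-a\ge V/2$, so $V$ reaches $1$ at a finite time $T$. On $[0,T]$ the ask is nonincreasing, since both $\bar\alpha$ and $1-V(1-J)$ are. Solve \eqref{odds} backward from $o(p(T))=J(T)R(1)$. We claim that the solution satisfies $R(V)J\le o(p)\le o(a)/2$ on $[0,T]$.

This is true at $T$. Where $o(p)=R(V)J$, we get from \eqref{ratio}, \eqref{c3} and \eqref{Jdot} that
\[
\frac{d}{dt}\log o(p)\le2R(V)-\frac{R(V-\frac34)M}{R(V)}\le-M-|f'|(\k V+1)<\frac{d}{dt}\log(R(V)J).
\]
Where $o(p)=o(a)/2$, the derivative of $\log o(p)$ is $o(a)/(2o(b))-2>0$, while $o(a)$ is nonincreasing. So neither bound can be crossed in backward time, which proves the claim. In particular $b\le p\le a$, and Lemma \ref{options}(ii) applies. Put $\pi(z)=p(0)$, and continue after $T$ with (i).
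\end{proof}

\begin{prop}\label{base}
There are plans of infinite duration on $\cS_0$ that satisfy {\rm(A1)} and {\rm(A2)}.
\end{prop}

\begin{proof}
A state is treated as a member of the first of $\cA,\cA^*,\cB,\cB^*,\cC$ that contains it. By symmetry there are four cases. In the first the plan is slow. In the others it is a window with target $p^*=\pi(z(\tau))$, followed by the plan of Lemma \ref{rest}(ii). Its fast phase is the window together with the time needed to reach $V\ge1$.

{\it Case 1: $s\in\cA$ and $V\ge1$.} Use Lemma \ref{rest}(i).

{\it Case 2: $s\in\cA$ and $V<1$.} Use the direct buy of Lemma \ref{options}(ii), and a free sell at $b=KJ/(1+K)<J<p$. The sell successor is $(b,V+1-b,J/(1+K))$. It lies in $\cA$, because $V+1-b<2$,
\begin{equation}\label{land}
\frac{J}{1+K}<\frac{9A^2\rho}{K}=\gamma(2),\qquad\text{and}\qquad m_0<\frac{o(b)}{J-b}<2K\le R(3).
\end{equation}
By \eqref{c4} and \eqref{home}, for small $\tau$ we have $3o(p)\le o(p^*)\le\frac23o(a)$. So Lemma \ref{window} applies, and $p^*\ge2p$ because $p<1/8$. With probability at least $1/2$ a sell order arrives in the window, and it raises $V$ by more than $1/2$. Two such orders lead to Case 1.

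{\it Case 3: $s\in\cB$.} Use the same direct buy. Since $o(p)\le5J/2$ and $R\ge8$, we again have $3o(p)\le o(p^*)\le\frac23o(a)$. If $j\le1$, sell freely at $b=c_0J<p$. The successor lies in $\cA$ by Lemma \ref{options}(iii), as $J<\gamma(V+1)$. If $j>1$, sell freely at $b=J/(j+\frac12)<p$. This lowers $j$ by $1/2$ and raises $V$ by less than $1$, so the successor lies in $\cB$. For small $\tau$ each sell order of the second kind lowers $j$ by at least $1/3$. Thus at most $3L+1$ sell orders, each of probability at least $1/2$, lead to $\cA$.

{\it Case 4: $s\in\cC$ and $J<\rho/2$.} Then $z\in D$. Sell freely at $b=KJ/(1+K)$ and buy freely at $a=1-KV/(1+K)$. We have $b<p<a$, and by \eqref{land} and its mirror image the successors lie in $\cA$ and $\cA^*$. Here $\alpha(z)=1-V(1-J)$, so \eqref{home} gives
\[
o(b)<2J<8J\le o(\pi(z))\le\frac1{2V(1-J)}<\frac{1-V}{V}<o(a).
\]
Hence Lemma \ref{window} applies, and we let an order arrive with probability at least $1/2$.

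This proves (A2). For (A1) it remains to bound $W$. Up to the mirror map, along each plan either $V\le2$ and $J\le1$, or $z\in D$ and $p\le2\bar\alpha(z)$, provided the windows are short. Since $V\bar\alpha(z)$ is bounded on $D$, so is $W$.
\end{proof}

For given $p_0$, the state $(p_0,V,J)$ lies in $\cC$ as soon as $V$ and $J$ are small. Theorem \ref{exist} now follows from Propositions \ref{verify} and \ref{base}. \qed

\section{Equilibria with Prescribed Payoffs}

In this section we prove Theorem \ref{folk}(ii). Call $\Psi\in C^2[0,1]$ a {\it profile} if it is concave, symmetric about $1/2$, positive on $(0,1)$, zero at $0$, linear near $0$, and
\begin{equation}\label{sub}
\max_{[0,1]}\Psi|\Psi''|<1 .
\end{equation}

\begin{prop}\label{main}
Let $\Psi$ be a profile. For all sufficiently small $\e$, every state with $W(s)<\Psi(p)/\e$ is attainable.
\end{prop}

This implies Theorem \ref{folk}(ii). Indeed, let $\mu\in(0,1)$, let $\chi\not\equiv0$ be a symmetric continuous function with $0\le\chi\le1$ and compact support in $(0,1)$, and put
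\[
\Psi(p)=\mu\int_0^1\min(p,q)\,(1-\max(p,q))\,\frac{\chi(q)}{I(q)}\,dq .
\]
For $\mu=1$ and $\chi\equiv1$ this formula gives $I$, because $I''=-1/I$. Hence $\Psi\le\mu I$ and $|\Psi''|\le\mu/I$, so $\Psi$ is a profile. Moreover $\Psi(p_0)\uparrow I(p_0)$ as $\mu\uparrow1$ and $\chi\uparrow1$.

\subsection{A Candidate Set}

Let $[0,q_1]$ be the largest interval on which $\Psi$ is linear. Then $q_1<1/2$ and $\Psi''(q_1)=0$. Fix $q_1<q_2<q_3<1/2$ such that $\Psi|\Psi''|\le1/4$ on $[0,q_3]$. Put
\[
\Phi=\Psi/\e,\qquad C=\Phi'(0),\qquad J_*(p)=\Phi(p)-p\Phi'(p),\qquad y(s)=V-J-\Phi'(p).
\]
The function $J_*$ is nondecreasing, and
\begin{equation}\label{gap}
\Phi(p)-W(s)=J_*(p)-J-py .
\end{equation}
We take $\e$ so small that $J_*(q_2)\ge3$ and $\Phi(p)\ge16p(1-p)$.

Fix a $C^1$ function $y_0$ on $[0,1]$ with $y_0(1-p)=-y_0(p)$, equal to $-3/2$ on $[0,q_2]$, to $0$ on $[q_3,1/2]$, and with values in $[-3/2,0]$ in between. For $\eta>0$ define
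\[
h=(y-y_0(p))^2,\qquad g=\frac{W}{\Phi(p)}-1+\eta h,\qquad G=\{g\le0\},\qquad G^\circ=\{g<0\}.
\]
These objects are invariant under the mirror map. On $\{W\le\Phi\}$ we have $W\le C\min(p,1-p)$, hence $V,J\le C$, and $h$ is bounded. We always take $\eta$ so small that $\eta h<1/(2C)$ there. Then
\begin{equation}\label{inside}
W(s)\le\big(1-\tfrac1{2C}\big)\Phi(p)\quad\Longrightarrow\quad s\in G^\circ .
\end{equation}
A state with $W<\Phi$ lies in $G$ for all small $\eta$. It therefore suffices to apply Proposition \ref{verify} to $\cS=\cS_0\cup G$, for all small $\eta$. We use $L=3C$ in the definition of $\cB$, and on $\cS_0$ we keep the plans of Section 4.

The term $\eta h$ has the following purpose. The {\it shift} $(p,z)\mapsto(p,z-e\,u(p))$ leaves $W$ unchanged and replaces $y$ by $y-e$. It thus lowers $g$ whenever $e(y-y_0)>1/2$.

\begin{lem}\label{shift}
If $s\in G$, $J\le p/2$ and $V>1-p$, then $(p,z-u(p))\in G^\circ$.
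\end{lem}

\begin{proof}
If $y>y_0+1/2$, the shift lowers $g$. Otherwise \eqref{gap} gives $\Phi-W\ge p/2$. For $p\le q_2$ this is because $y\le-1$, and for $p\ge q_2$ because $y\le2$ and $J_*\ge3$. Since $\Phi\le Cp$, \eqref{inside} applies to the shifted state.
\end{proof}

\subsection{States Near the Axes}

Choose $\rho'\le\min\{\gamma(7C),q_1/2\}$, independent of $\eta$, so that $\bar\alpha(z)<q_1$ whenever $V\le C$ and $J<\rho'$. The set $\cM=G\cap\{V\ge\rho',\,J\ge\rho'\}$ is compact, since $W\le C\min(p,1-p)$ keeps $p$ away from $0$ and $1$ on it.

Let $s\in G$ with $J<\rho'$; the case $V<\rho'$ is symmetric. If $j>1/2$, then $p<1/2$ and $V+(1-p)j=W/p\le C$. Hence $j\le2C$ and $V+3j\le7C$, so that
\begin{equation}\label{inB}
G\cap\{J<\rho',\ j>\tfrac12\}\subset\cB .
\end{equation}
Suppose now that $j\le1/2$, and put $q=\max\{p,\ q_1,\ 1-V/2\}$. We claim that $(q,z)\in G$. This is clear if $q=p$. If $q=q_1>p$, it holds because, for fixed $z$ and beliefs in $(0,q_1]$, the function $h$ is constant and $W/\Phi$ is decreasing. If $q=1-V/2$, then $\langle q,z\rangle\le3q(1-q)$ and \eqref{inside} applies.

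By Lemma \ref{shift}, a free buy at a price $a$ slightly above $q$ has its successor in $G^\circ$. This successor has $J^+>\rho'$ and $V^+>1-a$. By the mirror image of \eqref{inB}, all states near it lie in $\cM\cup\cB^*$. A free sell at $b=c_0J<p$ has its successor in $\cA$, by Lemma \ref{options}(iii).

Moreover $b<\pi(z)<q$ by \eqref{home}. To check the upper bound, note that either $\alpha(z)=\bar\alpha(z)<q_1$, or else $V<1$ and $\frac12o(\alpha(z))<1/V\le o(1-V/2)$. We may therefore assign to $s$ a window with these two free sides and target $\pi(z(\tau))$, followed by the plan of Lemma \ref{rest}(ii). All its outcomes lie in $\cS_0\cup\cM$, and with probability at least $1/2$ an order arrives in the window.

\subsection{The Remaining States}

It remains to assign slow plans on $\cM$. The next lemma is the only place where the Kyle profit enters, through \eqref{sub}.

\begin{lem}\label{boundary}
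For all sufficiently small $\e$, each state with $W=\Phi(p)$ has at least one of the following properties.

{\rm(I)} Some action has both successors in $\{W<\Phi\}$, and gives $W-\Phi(p)$ a negative drift.

{\rm(II)} $y\neq0$, and for some $e$ we have $e(y-y_0)>1/2$ and $z-e\,u(p)\in(0,\infty)^2$.
\end{lem}

\begin{proof}
By symmetry let $p\le1/2$. Since $W=\Phi(p)$,
\begin{equation}\label{VJ}
J=J_*(p)-py,\qquad V=\Phi(p)+(1-p)\Phi'(p)+(1-p)y\ge4+(1-p)y .
\end{equation}
Let $H(c)=\Phi(p)+\Phi'(p)(c-p)-\Phi(c)\ge0$. By \eqref{drift}, the drift of $W-\Phi(p)$ is
\[
y\dot p+\langle p,\dot z\rangle=\e\Psi(p)+\sum_e\big[-e(c^e-p)+\langle p,d^e\rangle-y\l^e(c^e-p)\big].
\]
Consider a direct side $e$ with price $c$, and let $\Delta=|c-p|$. Then $\langle p,d^e\rangle=\l^e\langle c,d^e\rangle$, and at the successor $W-\Phi$ equals $H(c)+ey\Delta-\langle c,d^e\rangle$. Take $\langle c,d^e\rangle$ slightly larger than the positive part of $H(c)+ey\Delta$. Then $W<\Phi$ at the successor, and the contribution of this side to the drift is as close as we like to
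\[
\cL^e=-\Delta+\l^e\max\{H(c),\,-ey\Delta\}.
\]
In particular $\cL^e=0$ for $c=p$.

Call the side a {\it $k$-step} if $\Delta=k\e\Psi(p)$, where $k\le3$ is one of the constants fixed below, for which $k\Psi(p)|\Psi''(p)|$ is bounded away from $1$. Then $\Delta=O(\e)p$ and $\l^e=1+O(\e)$. By the uniform continuity of $\Psi''$,
\[
H(c)\le\tfrac12\Delta\,\big(k\Psi(p)|\Psi''(p)|+o(1)\big)\le\tfrac12\Delta .
\]
All error terms here depend only on $\Psi$. Consequently, for a $k$-step with $-ey\le1/2$,
\begin{equation}\label{step}
\cL^e\le-\big(\tfrac k2-O(\e)\big)\,\e\Psi(p).
\end{equation}
If moreover $|y|\le2$, then $V\ge2$ and the deduction satisfies $\langle c,d^e\rangle\le3\Delta$. The successor of a buy then has positive values, and so has that of a sell provided $J\ge p$. We obtain (I) in three cases.

{\it Case 1: $p\ge q_3$ and $|y|\le1/2$.} Here $J\ge p$ by \eqref{VJ}. Use $k$-steps on both sides, with $k\in(1,3]$ and $k\max\Psi|\Psi''|<1$. By \eqref{step} the drift is at most $(1-k+O(\e))\e\Psi(p)<0$.

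{\it Case 2: $p\le q_3$, $-2\le y\le1/2$ and $J\ge p$.} Use a $3$-step for the sell and take $a=p$. The drift is at most $(-\frac12+O(\e))\e\Psi(p)<0$.

{\it Case 3: $p\le q_3$, $y=0$ and $J<p$.} Use a $3$-step for the buy, and take $b$ slightly below $J$. Since $y=0$, the tangent to $\Phi$ at $p$ takes the value $J$ at $0$. Together with $\Phi(b)\ge(b/p)\Phi(p)$, this gives $H(b)\le(1-b/p)J$. Thus $\cL^-\le(p-b)(J/b-1)$, which tends to $0$ as $b\uparrow J$, and the drift is negative as in Case 2. The deduction is at most $2$ and $V\ge4$, so the sell successor has positive values.

These cases include all states with $y=0$. They also include all states with $|y-y_0|\le1/2$. Indeed, for $p\le q_3$ such a state has $-2\le y\le1/2$, and \eqref{VJ} gives $J\ge p$, because $y\le-1$ if $p\le q_2$ and $J_*\ge3$ if $p\ge q_2$.

Every other state satisfies (II). If $y>y_0+1/2$, then $V\ge2$, and we take $e=+$. If $y<y_0-1/2$, then $J>p$ by \eqref{VJ}, and we take $e=-$.
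\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
At each state of $G$, each side has a {\it default} choice with successor in $G^\circ$. For the sell side, if $J>p$ take it idle, with $z^-$ very small. If $J\le p$ take it direct, with $b=J/2$ and $z^-=(1/2,J/2)$, so that $\langle b,z^-\rangle\le2b(1-b)$. In both cases \eqref{inside} applies. The buy side is symmetric.

We claim that, for all small $\eta$, each $s\in\cM$ has an action with both successors in $G^\circ$, and with $\dot g<0$ if $g(s)=0$. If $g(s)<0$, use the defaults. As $\eta\to0$, the set $\cM\cap\{g=0\}$ approaches the compact set $\Gamma=\{W=\Phi,\ V\ge\rho',\ J\ge\rho'\}$. It is thus enough to prove the claim, for small $\eta$, near each point $\bar s\in\Gamma$.

Suppose that $\bar s$ satisfies (I). Keep the numbers $n_v^e,d_v^e$ of its action. Successors and drift are continuous in the state, so this action works near $\bar s$ for all small $\eta$.

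Suppose that $\bar s$ satisfies (II). For small $\eta$ and for $s$ near $\bar s$ we have
\[
\partial_pg=\frac{y\Phi+\Phi'(\Phi-W)}{\Phi^2}+\eta\,\partial_ph\ne0 ,
\]
and if $g(s)=0$, the shift $(p,z-e\,u(p))$ lies in $G^\circ$. Make the side $e$ free, at a price $c$ so close to $p$ that its successor lies in $G^\circ$, and such that $c-p$ has the sign of $\partial_pg$. Use the default on the other side. The rate $\l^e$ enters $\dot g$ only through the term $-\l^e(c-p)\partial_pg$, so $\dot g<0$ when $\l^e$ is large. This proves the claim.

By continuity, each $s\in\cM$ has a neighborhood and a duration $\tau>0$ with the following property. From any state of $\cM$ in that neighborhood, the action chosen at $s$, held fixed for the time $\tau$, is a plan whose outcomes lie in $G$. Finitely many of these neighborhoods cover $\cM$. We obtain plans on $\cM$ with durations bounded below and with bounded rates, which are therefore slow. Together with Proposition \ref{base} and Section 5.2, this verifies (A1) and (A2) on $\cS_0\cup G$.
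\end{proof}

\section{The Kyle Limit and Examples}

We now consider arbitrary equilibria. The idea of bounding the profit by the largest covariance of $v$ with an asymptotically normal variable is familiar from De Meyer's work on repeated trading games \cite{DM}. Here the variable is obtained by thinning the order flow.

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{folk}(i)]
Payoffs are nonnegative, since the insider may abstain. By \eqref{bayes}, $\hE[(v-c_t^e)n^e_{v,t}\,|\,\cF_{t-}]=0$. The profit is therefore
\[
\Pi_\e=\hE\int_0^\infty e^{-\k t}\sum_ee\,(v-c^e_t)(n^e_{v,t}-1)\,dt=\hE\int_0^\infty e^{-\k t}(a_t-b_t)\,dt .
\]
Keep each order of side $e$ with probability $1/\l^e$, using random numbers independent of $(v,Y)$, and let $\hat Z^e$ count the orders kept. Let $(\cG_t)$ be generated by $Y$ and $\hat Z$. Then $p_t=\hP(v=1\,|\,\cG_t)$, and $\hat Z^\pm$ are independent unit Poisson processes in this filtration. Put
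\[
\xi^\e_s=\e\int_0^{s/\k}e^{-\k t}\,d(\hat Z^+-\hat Z^-)_t .
\]
Given $v$, the intensity of $\hat Z^e$ is $n_v^e/\l^e$, and $\hE[v\,n^e_{v,t}/\l_t^e\,|\,\cF_{t-}]=c^e_t$. Hence $\e\Pi_\e=\hE[v\,\xi^\e_\infty]$.

The process $\xi^\e$ is centered, with independent increments, variance $1-e^{-2s}$ and jumps at most $\e$. Its law does not depend on the equilibrium. Together with its terminal value it converges in law to $\xi_s=\sqrt2\int_0^se^{-u}dw_u$. Consequently
\begin{equation}\label{upper}
\e\Pi_\e=\hE[v(\xi^\e_\infty+x_0)]-p_0x_0\le\hE(\xi^\e_\infty+x_0)^+-p_0x_0\longrightarrow\varphi(x_0)=I(p_0),
\end{equation}
as required.
\end{proof}

\subsection{Convergence of Prices and Depth}

\begin{proof}[Proof of Theorem \ref{conv}]
(i) Let $E_\e=\{\xi^\e_\infty+x_0>0\}$. The gap in the inequality of \eqref{upper} equals $\hE[\,|\xi^\e_\infty+x_0|\,;\,v\ne\mathbf 1_{E_\e}]$, and it tends to zero. As $\xi_\infty$ has no atom, $\hP(v\ne\mathbf 1_{E_\e})\to0$.

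Put $x^\e_s=e^s(x_0+\xi^\e_s)$. The variable $e^s(\xi^\e_\infty-\xi^\e_s)$ is independent of $\cG_{s/\k}$ and has the law of $\xi^\e_\infty$, whose distribution function converges uniformly to $\cN$. So $\hP(E_\e\,|\,\cG_{s/\k})-\cN(x^\e_s)\to0$ uniformly. By Doob's inequality,
\begin{equation}\label{close}
\sup_{s\ge0}|p_{s/\k}-\cN(x^\e_s)|\to0\quad\text{in }L^2 .
\end{equation}
Since $x_s=e^s(x_0+\xi_s)$ solves \eqref{kyle}, this proves the convergence in law.

The process $x^\e$ has drift $x^\e$, and jumps by $\pm\e$ at the rate $\e^{-2}$ each. The drift of $\cN(x^\e)$ is therefore
\[
\zeta_s=x\varphi(x)+\e^{-2}\big[\cN(x+\e)+\cN(x-\e)-2\cN(x)\big]\quad\text{at }x=x^\e_s,
\]
which is $O(\e)$ uniformly, because $\cN''=-x\varphi$. By \eqref{close}, the martingale $p_{s/\k}-\cN(x^\e_s)+\int_0^s\zeta_u\,du$ tends to zero in $L^2$ at $s=S$, and hence its expected quadratic variation tends to zero. At an order counted by $\hat Z^e$ it jumps by $c^e-p_--e\,\e\varphi(x^\e_-)+O(\e^2)$. Counting only these jumps, we obtain \eqref{depth} with $\varphi(x^\e)=I(\cN(x^\e))$ in place of $I(p)$. The replacement is justified by \eqref{close} and the uniform continuity of $I$.

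(ii) Fix $S$, and a Lipschitz function $F$ with values in a compact subset of $(0,1)$ and with $\hE F(\xi_S)=p_0$. We use a conditioned order flow as in \cite{CX}, with the rates raised so that no cancellation is needed. For a constant $k$, let $\hQ'$ be the law on $[0,S/\k]$ under which $Y^\pm$ are independent Poisson processes of rate $1+k\e$. Put $\xi'=\e\int_0^{S/\k}e^{-\k t}d(Y^+-Y^-)$. Let $F_\e$ be $F$ plus the constant, tending to zero, for which $\hE^{\hQ'}F_\e(\xi')=p_0$.

The martingale $\hE^{\hQ'}[F_\e(\xi')\,|\,\cF_t]$ stays in a fixed compact subset of $(0,1)$, and its jumps are at most $\e\,\mathrm{Lip}(F)$. Hence, if $k$ is a large constant and $\e$ is small, the intensities of $Y^\pm$ are bounded and at least one under both laws
\[
\frac{F_\e(\xi')}{p_0}\,d\hQ'\qquad\text{and}\qquad\frac{1-F_\e(\xi')}{1-p_0}\,d\hQ' .
\]
The types $1$ and $0$ can thus produce these laws by admissible strategies that stop trading at $S/\k$. The average of the two laws is $\hQ'$, and the conditional mean of the insider's intensity is $k\e$ on each side. Comparing these deviations with the equilibrium gives
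\[
\e\Pi_\e\ge\hE^{\hQ'}[F_\e(\xi')\xi']-k\,\hE^{\hQ'}\int_0^{S/\k}e^{-\k t}(a_t-b_t)\,\k\,dt .
\]
The density $d\hQ'/d\hP^0$ has second moment $e^{2k^2S}$, so the last term tends to zero by our hypothesis and the Cauchy--Schwarz inequality. Thus $\liminf\e\Pi_\e\ge\hE[F(\xi_S)\xi_S]$. Letting $F$ approach the indicator of a half-line brings the right side arbitrarily close to $\sqrt{1-e^{-2S}}\,I(p_0)$. Now let $S\to\infty$ and use \eqref{upper}.
\end{proof}

We close with two examples, which lie at opposite ends of the triangle in Theorem \ref{folk}.

\medskip
{\bf 1. The Kyle equilibrium is a limit.} Since $\langle p_0,z^K\rangle=I(p_0)$, Theorem \ref{folk}(ii) provides equilibria with full support whose payoffs satisfy $\e z\to z^K$. By Theorem \ref{conv}(i) their prices converge in law to \eqref{kyle}. By \eqref{depth}, the price impacts per share $(a-p)/\delta$ and $(p-b)/\delta$ both approach $\sqrt{2r}\,I(p)/\sigma$. This is the convergence of payoffs, prices and depth sought in \cite{BB}, now along a sequence of equilibria that is proved to exist.

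\medskip
{\bf 2. Immediate revelation is also a limit.} For each $\e$, start from a state $(p_0,V,J)\in\cC$ with $V,J\le\e$ small enough for Case 4 of Proposition \ref{base} to apply. Choose its window of duration at most one, and such that an order arrives with probability at least $1-\e$. That order takes the belief below $J$ or above $1-V$. Since $p(1-p)$ is a supermartingale, $\hE[p_t(1-p_t)]\le2\e$ for all $t\ge1$. Hence $p_{s/\k}\to v$ in probability for every $s>0$, and the profit tends to zero. These are exact equilibria with full support, and neither their prices nor their profits approach those of the Kyle model.

\begin{thebibliography}{99}
\bibitem{APS} D. Abreu, D. Pearce and E. Stacchetti, Toward a theory of discounted repeated games with imperfect monitoring, {\it Econometrica} 58 (1990), 1041--1063.
\bibitem{AM} R. J. Aumann and M. Maschler, {\it Repeated Games with Incomplete Information}, MIT Press, 1995.
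\bibitem{B92} K. Back, Insider trading in continuous time, {\it Rev. Financial Stud.} 5 (1992), 387--409.
\bibitem{BB} K. Back and S. Baruch, Information in securities markets: Kyle meets Glosten and Milgrom, {\it Econometrica} 72 (2004), 433--465.
\bibitem{Br} P. Br\'emaud, {\it Point Processes and Queues: Martingale Dynamics}, Springer, 1981.
\bibitem{C18} U. \c{C}etin, Financial equilibrium with asymmetric information and random horizon, {\it Finance Stoch.} 22 (2018), 97--126.
\bibitem{CX} U. \c{C}etin and H. Xing, Point process bridges and weak convergence of insider trading models, {\it Electron. J. Probab.} 18 (2013), no. 26.
\bibitem{DM} B. De Meyer, Price dynamics on a stock market with asymmetric information, {\it Games Econom. Behav.} 69 (2010), 42--71.
\bibitem{FLM} D. Fudenberg, D. Levine and E. Maskin, The folk theorem with imperfect public information, {\it Econometrica} 62 (1994), 997--1039.
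\bibitem{GM} L. R. Glosten and P. R. Milgrom, Bid, ask and transaction prices in a specialist market with heterogeneously informed traders, {\it J. Financial Econ.} 14 (1985), 71--100.
\bibitem{J} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, {\it Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.
\bibitem{K85} A. S. Kyle, Continuous auctions and insider trading, {\it Econometrica} 53 (1985), 1315--1335.
\bibitem{LX} C. Li and H. Xing, Asymptotic Glosten--Milgrom equilibrium, {\it SIAM J. Financial Math.} 6 (2015), 242--280.
\bibitem{MSZ} J. Ma, R. Sun and Y. Zhou, Kyle--Back equilibrium models and linear conditional mean-field SDEs, {\it SIAM J. Control Optim.} 56 (2018), 1154--1180.
\bibitem{QZ} B. Qiao and J. Zhang, A new approach for the continuous time Kyle--Back strategic insider equilibrium problem, arXiv:2506.12281, 2025.
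\bibitem{S} Y. Sannikov, Games with imperfectly observable actions in continuous time, {\it Econometrica} 75 (2007), 1285--1329.
\bibitem{T} S. Takayama, Price manipulation, dynamic informed trading, and the uniqueness of equilibrium in sequential trading, Discussion Paper 621, School of Economics, University of Queensland, 2020.
\end{thebibliography}

\end{document}
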